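\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}

\newcommand{\M}{\gamma^{\mathrm{ID}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\df}{\mathrm{def}}

\title{Identifying codes in graphs of large minimum degree:\\ the second-order term and a gap for local algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $C$ of vertices is an identifying code if its intersections with the closed neighbourhoods are nonempty and pairwise distinct. Foucaud and Perarnau showed that the smallest identifying code of a random $d$-regular graph on $n$ vertices has about $\frac{\log d}{d}n$ vertices, as does the smallest dominating set. We determine its size up to $o_d(1)\frac nd$: it is $(\log d-\log\log d+o_d(1))\frac nd$, which exceeds the domination number by $(\log\log d+o_d(1))\frac nd$. We also prove that every graph of minimum degree $\delta$ in which two closed neighbourhoods share at most $\delta^{1-\varepsilon}$ vertices has an identifying code of size at most $(\log\delta+O(1))\frac n\delta$ and a dominating set of size at most $(\log\delta-\log\log\delta+O(1))\frac n\delta$. This applies to all graphs of girth at least~5. A local algorithm finds these sets in $O(\log\log\delta)$ rounds. Finally, we show that on random regular graphs no local algorithm improves on these two bounds beyond the $O(1)$ term, even with $\Omega(\log n)$ rounds. Thus the best local algorithm misses the optimum by $(\log\log d+O(1))\frac nd$.
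\end{abstract}

\section{Introduction}

Identifying codes were introduced by Karpovsky, Chakrabarty and Levitin~\cite{KCL98} as a model of fault diagnosis. Detectors are placed on some vertices of a network, each detector reports whether there is a fault in its closed neighbourhood, and the reports must reveal where the fault is. A dominating set is enough to notice a fault. This paper studies how many more detectors are needed to locate it when the degrees are large, and whether the network can place them using only local information.

We first fix the notation. Graphs are finite and simple unless stated otherwise, and $n$ is the number of vertices. The open and closed neighbourhoods of $v$ are $N(v)$ and $N[v]$, and $N[X]=\bigcup_{v\in X}N[v]$. We write $\G(n,d)$ for the uniformly random $d$-regular graph, with $dn$ even. Statements about it concern a fixed large $d$, and \emph{w.h.p.} means with probability tending to~$1$ as $n\to\infty$. Logarithms are natural. The parameters $k$, $\ell$ and $\varepsilon$ are fixed, and implicit constants may depend on them.

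\begin{definition}
A set $C\subseteq V(G)$ is a \emph{$(1,\le\ell)$-identifying code} if the sets $N[X]\cap C$ are distinct for all $X\subseteq V(G)$ with $0\le |X|\le\ell$. For $\ell=1$ it is called an \emph{identifying code}.
\end{definition}

The minimum sizes of these codes are denoted by $\M_{\le\ell}(G)$ and $\M(G)$, and the domination number by $\gamma(G)$. In an \emph{$r$-round local algorithm}, the vertices receive independent uniform labels in $[0,1]$. Each vertex then decides whether to join the output by applying a common measurable rule to the isomorphism class of its labelled ball of radius $r$. The rule may depend on $n$ and on the degree parameter.

A graph of minimum degree $\delta$ satisfies $\gamma(G)\le\frac{1+\log(\delta+1)}{\delta+1}n$ (see~\cite{AS}), and the leading term is best possible~\cite{A90}. Nothing similar holds for identifying codes, since $K_{d,d}$ needs $n-\frac nd$ vertices. It was conjectured in~\cite{FKKR} that this is, up to an additive constant, the worst case among connected graphs of maximum degree $d$ that have a code; see~\cite{FP} for general bounds and~\cite{CFHL} for the triangle-free case.

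Foucaud and Perarnau~\cite{FP} found that the picture changes without short cycles. For girth at least~5 and minimum degree $\delta$ they proved $\M(G)\le(\frac32+o_\delta(1))\frac{\log\delta}{\delta}n$. When the average degree is $O(\delta\log^2\delta)$, they improved this to $(\log\delta+\log\log\delta+O(1))\frac n\delta$. For $G\in\G(n,d)$ they showed that w.h.p.
\begin{equation}\label{eq:FP}
(\log d-2\log\log d)\frac nd\le\gamma(G)\le\M(G)\le(\log d+\log\log d+O(1))\frac nd .
\end{equation}
These estimates leave open whether identification is measurably more expensive than domination. Related work treats girth~5 with small minimum degree~\cite{BFH}, codes in binomial random graphs~\cite{FMMRS}, and local algorithms for total domination at small degrees~\cite{HM}.

\vspace{0.3cm}

We close the window in~\eqref{eq:FP}, and show that neither end of it is the answer for identifying codes: w.h.p. $\M(G)=(\log d-\log\log d+o_d(1))\frac nd$ (Corollary~\ref{cor:random}). The same theorem determines the cost of locating any fixed number of faults. In particular, two faults cost the same as one, up to $o_d(1)\frac nd$.

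In the worst case we prove $\M(G)\le(\log\delta+O(1))\frac n\delta$, with no assumption on the average degree, and with the girth condition relaxed to a polynomial bound on codegrees (Theorem~\ref{thm:upper}). The factor $\frac32$ could be removed by a simple alteration argument. The substance of the theorem is the removal of the $\log\log\delta$ term, which alteration does not achieve. For dominating sets in these graphs, the same proof improves the classical bound by $(\log\log\delta-O(1))\frac n\delta$.

The proof is a local algorithm, and we show that it is optimal among local algorithms up to the $O(1)$ term (Theorem~\ref{thm:local}). Table~\ref{tab} collects the results for random regular graphs. The optimum in its first row agrees with the known behaviour of binomial random graphs~\cite{GLS}, and is included for comparison.

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.4}
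\begin{tabular}{lcc}
 & Optimum (Cor.~\ref{cor:random}) & Local algorithms (Cor.~\ref{cor:local})\\
\hline\hline
dominating sets & $L-2\log L+o_d(1)$ & $L-\log L+O(1)$\\
\hline
identifying codes & $L-\log L+o_d(1)$ & $L+O(1)$\\
\hline
$\ell\ge2$ faults & $L+(\ell-3)\log L-\log(\ell-1)!+o_d(1)$ & $L+(\ell-2)\log L+O(1)$\\
\hline
\end{tabular}
\caption{Smallest sizes in $\G(n,d)$, in units of $n/d$, where $L=\log d$.}
\label{tab}
\end{table}

We do not address the maximum degree conjecture. Our hardness result concerns local algorithms only, and the exact second-order term for the worst graph of girth~5 remains undetermined (Question~\ref{q}).

The link between codes and $2$-domination comes from~\cite{FP}. The worst-case bound uses a semi-random covering process in the spirit of R\"odl's nibble. The closest earlier result is that of Alon, Bollob\'as, Kim and Vu~\cite{ABKV}, who found nearly perfect covers of regular hypergraphs of small codegree whose edge size is $o(\log)$ of the degree. Our process works at the logarithmic scale and needs no regularity. It selects vertices using polynomial weights, and keeps the uncovered set nearly $O(\log\delta)$-wise independent. For random graphs we combine the second moment method with concentration, following Frieze~\cite{F90}. The bound for local algorithms uses the overlap method of Gamarnik and Sudan~\cite{GS} and Rahman and Vir\'ag~\cite{RV}, with the correlated outputs arranged in a tree as in Huang and Sellke~\cite{HS}.

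\vspace{0.3cm}

Section~\ref{sec:prel} contains the probabilistic tools and the reduction to multiple domination. Section~\ref{sec:upper} proves the worst-case bound, Section~\ref{sec:random} treats random regular graphs, and Section~\ref{sec:local} proves the bound for local algorithms.

\section{Preliminary results}\label{sec:prel}

We use the following standard inequalities. If $X$ is binomial with mean $\mu$, the Chernoff bounds give
\[
\Pr(X\le y)\le e^{-\mu}(e\mu/y)^y\ \ (0<y\le\mu),\qquad \Pr(X\le\mu/2)\le e^{-\mu/8},\qquad \Pr(X\ge\mu+y)\le e^{-y^2/(2\mu+y)}\ \ (y>0).
\]
If $g$ is a function of at most $n$ independent variables, and changing one variable changes $g$ by at most $1$, then $\Pr(g\le\E g-y)\le e^{-2y^2/n}$ for $y\ge0$~\cite{McD}.

Let $L=\log d$ and $x=L+O(\log L)$. In $\Pr(\Bin(d,x/d)<k)$, the term of index $k-1$ exceeds the sum of the others by a factor $\Omega(L)$. Therefore
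\begin{equation}\label{eq:bin}
\Pr\big(\Bin(d,x/d)<k\big)=\Big(1+O\Big(\frac{\log L}{L}\Big)\Big)\frac{L^{k-1}e^{-x}}{(k-1)!}.
\end{equation}

In the \emph{configuration model}, each vertex has $d$ half-edges and all half-edges are paired uniformly at random. In the resulting multigraph, $N(v)$ is the set of vertices other than $v$ that are adjacent to $v$. For fixed $d$ the multigraph is simple with probability bounded away from $0$, and conditionally on this it is $\G(n,d)$. So it suffices to prove w.h.p. statements in this model. A \emph{switching} replaces two pairs by two other pairs on the same four half-edges. If a function $f$ changes by at most $c$ under every switching, then by~\cite[Theorem~2.19]{W99}
\begin{equation}\label{eq:switch}
\Pr(|f-\E f|\ge y)\le2\exp\big(-y^2/(dnc^2)\big).
\end{equation}

All our upper bounds are proved for the stronger of the next two properties, and all our lower bounds for the weaker one.

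\begin{definition}
A set $C$ is \emph{totally $k$-dominating} if every vertex has at least $k$ neighbours in $C$. Let $\df_k(C)$ be the number of vertices outside $C$ with fewer than $k$ neighbours in $C$. The set $C$ is \emph{weakly $k$-dominating} if $\df_k(C)\le|C|$.
\end{definition}

Both properties are preserved when vertices are added to $C$.

\begin{lemma}\label{lem:codes}
Let $\ell\ge1$ and $k=\max\{\ell,2\}$.
\begin{enumerate}
\item[(a)] Every $(1,\le\ell)$-identifying code is weakly $k$-dominating.
\item[(b)] Suppose that $G$ is $d$-regular with $d\ge4\ell$, and that $|N[u]\cap N[v]|\le4$ for all $u\ne v$. Let $B$ be the set of vertices whose ball of radius $4$ does not induce a tree. Then every totally $k$-dominating set $C\supseteq N[B]$ is a $(1,\le\ell)$-identifying code.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C$ be the code. For $\ell=1$, the vertices outside $C$ have distinct nonempty neighbourhoods in $C$, so at most $|C|$ of them have fewer than two neighbours there. For $\ell\ge2$, let $v\notin C$ and $X=N(v)\cap C$. The sets $X$ and $X\cup\{v\}$ dominate the same vertices of $C$, so $|X|\ge\ell$.

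(b) Suppose that $N[X]\cap C=N[Y]\cap C$, where $|X|,|Y|\le\ell$ and $v\in X\setminus Y$. If $v\in B$, then $N[v]\subseteq N[Y]$, which gives $d+1\le4\ell$. Hence the ball of radius $4$ around $v$ is a tree, which we root at $v$.

For $u$ of depth at most $2$, a vertex other than $u$ dominates at most one neighbour of $u$. Apply this to $k$ neighbours of $v$ in $C$. It shows that $|Y|=k=\ell\ge2$, and that the vertices of $Y$ have depth $1$ or $2$ and lie in different branches. Since $|X|\le|Y|$, there is some $y\in Y\setminus X$. Take $k$ neighbours of $y$ in $C$. They are dominated by $k$ different vertices of $X$, and at least $k-1$ of them are children of $y$. So $X\setminus\{v\}$ is nonempty and consists of descendants of $y$. Another vertex $y'\in Y$ lies in a different branch, so $y'\notin X$. The same argument shows that $X\setminus\{v\}$ consists of descendants of $y'$, a contradiction.
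\end{proof}

W.h.p. $\G(n,d)$ contains no $K_{2,3}$ and has $|B|\le\sqrt n$ (see~\cite{W99}). So part~(b) applies to it, at the cost of $o(n)$ extra vertices.

\section{Upper bounds for graphs with small codegrees}\label{sec:upper}

\subsection{Main theorem}

For $0<\varepsilon<1$, call $G$ a \emph{$(\delta,\varepsilon)$-graph} if its minimum degree is at least $\delta$ and $|N[u]\cap N[v]|\le\delta^{1-\varepsilon}$ for all $u\ne v$.

\begin{theorem}\label{thm:upper}
Let $k\ge1$ and $0<\varepsilon<1$, and let $\delta$ be sufficiently large. There is a local algorithm with $O(\log\log\delta)$ rounds which, in every $(\delta,\varepsilon)$-graph, returns a totally $k$-dominating set of expected size at most
\[
\big(\log\delta+(k-2)\log\log\delta+O(1)\big)\frac n\delta .
\]
For $k=2$, the returned set is also an identifying code.
\end{theorem}

In this section $L=\log\delta$. We first replace $G$ by a regular structure. Every vertex $v$ picks a set $A_v$ of $\delta$ neighbours. For every vertex $x$, split $\{v:x\in A_v\}$ into parts of size $\delta$ and at most one smaller part. Fill the smaller part up to size $\delta$ with new \emph{dummy} elements. The parts obtained are called \emph{groups} with \emph{centre} $x$. Let $\Omega$ consist of the vertices and the dummies.

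There are at most $2n$ groups. A vertex $v$ lies in exactly $\delta$ groups, one for each centre in $A_v$. Two vertices lie in at most $\delta^{1-\varepsilon}$ common groups, and two groups share at most $\delta^{1-\varepsilon}$ elements.

\begin{definition}
A random set $R\subseteq\Omega$ is \emph{$(a,\theta)$-flat} if, for all $T\subseteq\Omega$ with $|T|\le6L$,
\[
e^{-\theta}(a/\delta)^{|T|}\le\Pr(T\subseteq R)\le e^{\theta}(a/\delta)^{|T|}.
\]
\end{definition}

An average group meets such a set in about $a$ elements. The next proposition says that almost all of $R$ can be fractionally covered by groups that meet it in about $L/\log(6L/a)$ elements or more, even if $a$ is much smaller than that. Its proof is in Section~\ref{sec:weights}.

\begin{proposition}\label{prop:weights}
Let $1\le a\le L$, and let $R$ be $(a,\delta^{-\varepsilon/4})$-flat. One can give each group $g$ a weight $w_g\ge0$, determined by $a$ and $|g\cap R|$, so that the following hold, where $W_v=\sum_{g\ni v}w_g$.
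\begin{enumerate}
\item[(i)] $w_g\le2\delta^{\varepsilon/2-1}$ for every group $g$.
\item[(ii)] $\E\sum_gw_g\le\frac{12a}{\varepsilon L}\log\big(\frac{6L}{a}\big)\frac n\delta$.
\item[(iii)] $\Pr(W_v<1\mid v\in R)=O(\delta^{-\varepsilon/4})$ for every vertex $v$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The algorithm has three phases.

\medskip\noindent\textbf{Phase 1: a random set.}
Define $p$ by $\Pr(\Bin(\delta,p)<k)=L/\delta$. By~\eqref{eq:bin},
\[
p\delta=L+(k-2)\log L+O(1).
\]
Let $S$ contain each vertex independently with probability $p$, and put $S$ in the output. Let $R_0$ consist of the vertices $v$ with $|A_v\cap S|<k$, together with each dummy independently with probability $L/\delta$.

We check that $R_0$ is flat. Let $T$ be a set of at most $6L$ vertices. The events $v\in R_0$ are decreasing in $S$, so Harris' inequality gives $\Pr(T\subseteq R_0)\ge(L/\delta)^{|T|}$. For $v\in T$, at most $b=\lfloor6L\delta^{1-\varepsilon}\rfloor$ elements of $A_v$ belong to another set $A_u$ with $u\in T$. Ignoring these elements gives
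\[
\Pr(T\subseteq R_0)\le\Pr(\Bin(\delta-b,p)<k)^{|T|}\le\big((1-p)^{-b}L/\delta\big)^{|T|}.
\]
The dummies are independent of the rest, so $R_0$ is $(L,O(L^3\delta^{-\varepsilon}))$-flat.

\medskip\noindent\textbf{Phase 2: thinning.}
Put $I=\lceil\log L\rceil$ and $a_i=Le^{-i}$. We construct sets $R_0\supseteq R_1\supseteq\dots\supseteq R_I$ such that $R_i$ is $(a_i,\delta^{-\varepsilon/4})$-flat.

In step $i$, where $0\le i<I$, take the weights of Proposition~\ref{prop:weights} for $R_i$. Choose each group $g$ independently with probability $1-e^{-w_g}$, and add the centres of the chosen groups to the output. Call a vertex $v\in R_i$ \emph{heavy} if $W_v\ge1$. For such a vertex, define $\beta_v\in[0,1]$ by
\[
\beta_v+(1-\beta_v)e^{-W_v}=e^{-1}.
\]
A heavy vertex lying in no chosen group stays in $R_{i+1}$. A heavy vertex $v$ lying in a chosen group stays with probability $\beta_v$. Every other element of $R_i$ stays with probability $e^{-1}$. All these coins are independent.

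Condition on the process up to $R_i$. Let $T\subseteq R_i$ with $|T|\le6L$, and let $H$ be its set of heavy vertices. Then
\[
\Pr(T\subseteq R_{i+1})=e^{-|T\setminus H|}\sum_{H'\subseteq H}\ \prod_{v\in H\setminus H'}\beta_v\prod_{v\in H'}(1-\beta_v)\cdot\exp\Big(-\sum_{g\cap H'\ne\emptyset}w_g\Big).
\]
By~(i) and the bound on the number of groups shared by two vertices,
\[
0\le\sum_{v\in H'}W_v-\sum_{g\cap H'\ne\emptyset}w_g\le\binom{|H'|}2\delta^{1-\varepsilon}\cdot2\delta^{\varepsilon/2-1}\le36L^2\delta^{-\varepsilon/2}.
\]
So the conditional probability of $T\subseteq R_{i+1}$ lies between $e^{-|T|}$ and $e^{-|T|}\exp(36L^2\delta^{-\varepsilon/2})$. Each step therefore divides $a$ by $e$ and increases $\theta$ by at most $36L^2\delta^{-\varepsilon/2}$. Since there are only $I$ steps, $\theta$ stays below $\delta^{-\varepsilon/4}$, as required.

By~(ii), the expected number of vertices added in this phase is at most
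\[
\frac{12}{\varepsilon}\sum_{i\ge0}e^{-i}(i+\log6)\frac n\delta=O\Big(\frac n\delta\Big).
\]

\medskip\noindent\textbf{Phase 3: repairs.}
Let $C$ be the current output. A vertex $v$ \emph{fails} if it has fewer than $k$ neighbours in $C$. If $k=2$, it also fails if $N[u]\cap C=N[v]\cap C$ for some $u\ne v$.

A failing vertex $v$ adds to the output $\max\{k,2\}$ of its neighbours. The set $Q$ of vertices $u\ne v$ whose closed neighbourhood contains all of them has size at most $\delta^{1-\varepsilon}$. Each $u\in Q$ dominates at most a fraction $\delta^{-\varepsilon}$ of $N(v)$. Hence some $x\in N(v)$ satisfies $|Q\cap N[x]|\le\delta^{-\varepsilon}|Q|$. The vertex $v$ adds $x$, replaces $Q$ by $Q\cap N[x]$, and repeats. After at most $\lceil1/\varepsilon\rceil$ repetitions $Q$ is empty, and $v$ is separated from every other vertex.

Thus the final output has the required properties, and a repair costs $O(1)$ vertices. It remains to show that each vertex $v$ fails with probability $O(1/\delta)$. By~(i), whatever happens in Phase~1, a given group is chosen at some step with probability at most $q=2I\delta^{\varepsilon/2-1}$. Consider the following events.
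\begin{itemize}
\item \textbf{Type A:} $|A_v\cap S|\le k-2$. Its probability is $O(1/L)\cdot L/\delta$.
\item \textbf{Type B:} $v\in R_I$. Its probability is at most $2a_I/\delta\le2/\delta$.
\item \textbf{Type C:} $v\in R_i$ is not heavy at some step $i$. By~(iii), its probability is $O(L\delta^{-1-\varepsilon/4})$.
\item \textbf{Type D:} $v\in R_0$, and a group containing $v$ with centre in $S$ is chosen. There are fewer than $k$ such groups, so its probability is at most $kqL/\delta$.
\end{itemize}
All four probabilities are $O(1/\delta)$. Suppose that none of the events occurs. Then either $v$ has $k$ neighbours in $S$, or it has $k-1$ neighbours in $A_v\cap S$ and lies in a chosen group with centre in $A_v\setminus S$. In both cases $v$ has $k$ neighbours in $C$.

Now let $k=2$, so that $e^{-p\delta}=O(1/\delta)$. Call $u\ne v$ a \emph{rival} of $v$ if $N[u]\cap S=N[v]\cap S$. We need two more events.
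\begin{itemize}
\item \textbf{Type E:} $|N[v]\cap S|\ge2$ and $v$ has a rival. Put $D=|N[v]|>\delta$. Some pair of vertices of $N[v]$ lies in $S$, and the rival $u$ is one of at most $\delta^{1-\varepsilon}$ vertices that dominate this pair. Moreover $S$ avoids the symmetric difference of $N[u]$ and $N[v]$, which has size at least $D+\delta-2\delta^{1-\varepsilon}$. The probability is at most
\[
(pD)^2\,\delta^{1-\varepsilon}\exp\big(-p(D+\delta-2\delta^{1-\varepsilon})\big)=O(L^2\delta^{-1-\varepsilon}),
\]
because $x^2e^{-x}$ decreases for $x\ge2$.
\item \textbf{Type F:} $N[v]\cap S=\{x\}$ for some $x\in A_v$, and a group containing $v$ is chosen whose centre $x'\ne x$ dominates a rival of $v$. The first condition has probability at most $L/\delta$. Condition on $N[v]\cap S=\{x\}$ and fix $x'\in A_v\setminus\{x\}$. A rival $u$ dominated by $x'$ lies in $N[x]\cap N[x']$, and $S$ avoids $N[u]\setminus N[v]$. So such a rival exists with probability at most $\delta^{1-\varepsilon}(1-p)^{\delta-\delta^{1-\varepsilon}}=O(\delta^{-\varepsilon})$. Summing over $x'$, the event has probability
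\[
O\big((L/\delta)\cdot\delta^{1-\varepsilon}\cdot q\big)=O(LI\delta^{-1-\varepsilon/2}).
\]
\end{itemize}
Suppose that none of the six events occurs. If $|N[v]\cap S|\ge2$, then $v$ has no rival. Otherwise $N[v]\cap S=\{x\}$ with $x\in A_v$, and $C$ contains a neighbour of $v$ that dominates no rival. In both cases $v$ does not fail.

The expected size of the output is therefore $pn+O(n/\delta)$. Each centre can simulate its own groups and dummies. So Phase~1, each step of Phase~2, and Phase~3 each take $O(1)$ rounds.
\end{proof}

In a graph of girth at least~5, two closed neighbourhoods share at most two vertices. This gives the following bounds.

\begin{corollary}\label{cor:girth}
Every graph of girth at least~$5$ and large minimum degree $\delta$ satisfies
\[
\M(G)\le(\log\delta+O(1))\frac n\delta\qquad\text{and}\qquad\gamma(G)\le(\log\delta-\log\log\delta+O(1))\frac n\delta .
\]
\end{corollary}

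\subsection{Construction of the weights}\label{sec:weights}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Put $\theta=\delta^{-\varepsilon/4}$, $s_g=|g\cap R|$ and
\[
j=\Big\lfloor\frac{\varepsilon L}{2\log(6L/a)}\Big\rfloor\le\frac L3 .
\]
Write $(s)_j=s(s-1)\cdots(s-j+1)$. Let $X_g=(s_g-1)_j$ if $s_g\ge1$, and $X_g=0$ otherwise. Define
\[
w_g=\frac{2X_g}{\delta a^j}\quad\text{if }s_g\le6L,\qquad w_g=0\quad\text{otherwise}.
\]
Then $w_g\le\frac2\delta(6L/a)^j\le2\delta^{\varepsilon/2-1}$, which is~(i).

If $X_g\ne0$, then $s_g\ge j+1$. Hence $X_g\le(s_g)_{j+1}/(j+1)$. Flatness gives $\E(s_g)_{j+1}\le e^\theta a^{j+1}$, so $\E w_g\le3a/(\delta(j+1))$. There are at most $2n$ groups, and $j+1\ge\varepsilon L/(2\log(6L/a))$. This proves~(ii).

For~(iii), fix a vertex $v$, and let $\E_v$ denote expectation conditional on $v\in R$. A set $T\not\ni v$ with $|T|\le6L-1$ lies in $R$ with conditional probability $(1+O(\theta))(a/\delta)^{|T|}$. For $g\ni v$, the variable $X_g$ counts the ordered $j$-tuples of distinct elements of $(g\setminus\{v\})\cap R$. Thus
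\[
\E_vX_g=(1+O(\theta))a^j .
\]

If $s_g>6L$, every such tuple can be extended by $m=\lceil4L\rceil$ further elements of $(g\setminus\{v\})\cap R$. Therefore
\[
\E_v\big(X_g\mathbf 1_{s_g>6L}\big)\le2a^j\frac{a^m}{m!}\le2a^j(e/4)^{4L}\le\frac{2a^j}\delta .
\]
Summing over the $\delta$ groups containing $v$, we get $\E_vW_v=2+O(\theta)$.

Let $g\ne g'$ contain $v$. Classify the pairs of tuples counted by $X_gX_{g'}$ by the number $i$ of elements they share. There are $\binom ji^2i!\le j^{2i}/i!$ ways to match up the shared positions, and $|g\cap g'|\le\delta^{1-\varepsilon}$. Since $a\ge1$,
\[
\E_v(X_gX_{g'})\le(1+O(\theta))\sum_{i=0}^j\frac{j^{2i}}{i!}(a\delta^{-\varepsilon})^ia^{2j-2i}\le(1+O(\theta))\,a^{2j}e^{j^2\delta^{-\varepsilon}}=(1+O(\theta))a^{2j}.
\]
The terms with $g\ne g'$ thus contribute at most $4+O(\theta)$ to $\E_vW_v^2$. By~(i), the diagonal terms contribute at most $2\delta^{\varepsilon/2-1}\E_vW_v=O(\theta)$. So $W_v$ has conditional variance $O(\theta)$, and~(iii) follows from Chebyshev's inequality.
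\end{proof}

\section{Identifying codes of random regular graphs}\label{sec:random}

From now on $L=\log d$. Define
\[
\lambda_k=\log d+(k-3)\log\log d-\log(k-1)! .
\]

\begin{theorem}\label{thm:random}
Let $k\ge1$ and let $d$ be sufficiently large. W.h.p., the smallest weakly $k$-dominating set and the smallest totally $k$-dominating set of $\G(n,d)$ both have size
\[
\Big(\lambda_k+O\Big(\frac{\log\log d}{\log d}\Big)\Big)\frac nd .
\]
\end{theorem}

For $|u|\le1$, estimate~\eqref{eq:bin} reads
\begin{equation}\label{eq:crit}
\Pr\Big(\Bin\Big(d,\frac{\lambda_k+u}d\Big)<k\Big)=\Big(1+O\Big(\frac{\log L}L\Big)\Big)e^{-u}\frac{L^2}d .
\end{equation}

The lower bound rests on a comparison with independent choices. We state it for several sets, as this is needed in Section~\ref{sec:local}.

\begin{lemma}\label{lem:compare}
Fix sets $C_1,\dots,C_K$ of vertices whose union $S$ has size at most $n/2$. In the configuration model, let $Y$ be the number of vertices outside $S$ that have fewer than $k$ neighbours in some $C_\alpha$. Consider $d$ independent samples, each equal to any given vertex of $S$ with probability $1/(n-|S|)$, and blank otherwise. Let $\pi$ be the probability that some $C_\alpha$ contains fewer than $k$ samples, counted with multiplicity. Then, for every $y$,
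\[
\Pr(Y\le y)\le(dn+1)^{2^K}\Pr\big(\Bin(n-|S|,\pi)\le y\big).
\]
\end{lemma}

\begin{proof}
Split $S$ into fewer than $2^K$ classes according to membership in the sets $C_\alpha$. Colour each half-edge outside $S$ by the class containing its partner, and leave it blank if its partner is outside $S$. Given the number of half-edges of each colour, the colouring is uniform by symmetry. A class $P$ is used at most $d|P|$ times. Recolour uniformly chosen blank half-edges until each class $P$ is used exactly $d|P|$ times.

Let $Y'$ be the number of vertices outside $S$ which, for some $\alpha$, now have fewer than $k$ half-edges coloured by classes inside $C_\alpha$. Then $Y'\le Y$. The new colouring is an independent colouring with probabilities $|P|/(n-|S|)$, conditioned on every colour count being equal to its mean. An integer mean vector is a mode of the multinomial distribution, so this condition has probability at least $(dn+1)^{-2^K}$. Without the conditioning, $Y'$ has distribution $\Bin(n-|S|,\pi)$.
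\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $c$ be a large constant depending on $k$.

\medskip\noindent\textbf{Lower bound.}
Let $t=\lfloor(\lambda_k-c\frac{\log L}L)\frac nd\rfloor$. It suffices to exclude weakly $k$-dominating sets of size exactly $t$. Apply Lemma~\ref{lem:compare} to one set $C$ of this size, and put $\mu=(n-t)\pi$. By~\eqref{eq:crit}, we can choose $c$ so that $L+2\log L\le\mu/t\le2L$. Then
\[
\Pr(\df_k(C)\le t)\le(dn+1)^2e^{-\mu}(2eL)^t\le(dn+1)^2e^{-t(L+1)}.
\]
There are at most $(en/t)^t\le e^{tL}$ sets of size $t$, so the union bound applies.

\medskip\noindent\textbf{Upper bound.}
Let $t=\lceil(\lambda_k+c\frac{\log L}L)\frac nd\rceil$, and define
\[
f(G)=\min_{C\subseteq V(G)}\Big(|C|+\sum_v\max\{0,\,k-|N(v)\cap C|\}\Big).
\]
A simple $d$-regular graph has a totally $k$-dominating set of size at most $f(G)$. A switching changes $f$ by at most~$4$. By~\eqref{eq:switch}, it is enough to prove that $\E f\le t+O(n/(dL))$ in the configuration model.

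Fix a set $W$ of $w=\lfloor n/L^4\rfloor$ vertices, and put $\eta=L^{-2}$. Give each half-edge outside $W$ an independent \emph{mark}. The mark equals any given vertex of $W$ with probability $(1-\eta)/n$, and is blank otherwise. For a $t$-set $C\subseteq W$, call a vertex outside $W$ \emph{short} if fewer than $k$ of its marks lie in $C$. Let $g$ be the minimum number of short vertices over all such $C$.

\medskip\noindent\emph{Step 1: $\E g\le nd^{-1.3}$.}
Let $Z$ count the $t$-sets $C\subseteq W$ with no short vertex. Put $p=(1-\eta)t/n$ and $\pi=\Pr(\Bin(d,p)<k)$. By~\eqref{eq:crit}, we can choose $c$ so that
\begin{equation}\label{eq:choice}
\frac{n\pi}{t(1-\pi)}\le L-6\log L .
\end{equation}

Suppose that $|C\cap C'|=i=qt$. The indicators that a mark lies in $C$ and in $C'$ have mean $p$ and correlation $\rho=(q-p)/(1-p)$. Note that $|\rho|\le\max\{q,2p\}$. Expand the indicator of being short in the $p$-biased Fourier basis (see~\cite[Chapter~8]{OD}). The covariance of being short for $C$ and being short for $C'$ is then
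\[
F(\rho)=\sum_{j=1}^dc_j\rho^j,\qquad\text{where }c_j\ge0\text{ and }F(1)=\pi(1-\pi).
\]
In particular, $F$ is convex on $[0,1]$ and $F(\rho)\le F(|\rho|)$. Let $J$ be the size of the intersection of two independent uniform $t$-subsets of $W$. The vertices outside $W$ have independent marks, so
\begin{equation}\label{eq:second}
\frac{\E Z^2}{(\E Z)^2}\le\sum_{i=0}^t\Pr(J=i)\exp\Big(\frac{nF(|\rho|)}{(1-\pi)^2}\Big).
\end{equation}

If $i>t/4$, then $F(|\rho|)\le q\pi(1-\pi)$, and
\[
\Pr(J=i)\le\binom ti(t/w)^i\le(4et/w)^i\le e^{-i(L-6\log L)}.
\]
By~\eqref{eq:choice}, each of these terms of~\eqref{eq:second} is at most $1$.

For $i\le t/4$, we first bound $F(1/4)$. At correlation $1/4$, at least one of the two indicators equals $1$ with probability at least $\frac74p-p^2$. If a vertex is short for both sets, this happens for at most $2k-2$ of its $d$ marks. So $F(1/4)\le d^{-7/4+o_d(1)}$, and convexity gives $F(|\rho|)\le(q+2p)d^{-1.7}$. Put $\kappa=2nd^{-1.7}/t\le d^{-0.7}$. The moment generating function of $J$ is at most that of $\Bin(t,t/w)$~\cite{H63}. Hence the terms with $i\le t/4$ sum to at most
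\[
e^{4npd^{-1.7}}\,\E e^{\kappa J}\le\exp\big(4npd^{-1.7}+2\kappa t^2/w\big)=\exp\big(O(nL^6d^{-2.7})\big).
\]

It follows that $\Pr(g=0)\ge(\E Z)^2/\E Z^2\ge\exp(-nd^{-2.6})$. Changing the marks of one vertex changes $g$ by at most $1$, so $\Pr(g=0)\le\exp(-2(\E g)^2/n)$. Step~1 follows.

\medskip\noindent\emph{Step 2: from marks to edges.}
Independently of the marks, sample a uniform pairing, and keep only the set $M$ of its pairs with both ends in $W$. For $x\in W$, let $b_x$ be the number of half-edges of $x$ not used by $M$, and let $D_x$ be the number of half-edges marked $x$. Pair a uniformly chosen set of $\min\{D_x,b_x\}$ half-edges marked $x$ with free half-edges of $x$, uniformly at random. Call the other half-edges marked $x$ \emph{lost}. Next, pair the remaining half-edges of $W$ with uniformly chosen free half-edges outside $W$. Finally, pair the rest uniformly.

Given $M$, the law of the result is invariant under permutations of the half-edges outside $W$. These permutations act transitively on the pairings whose part inside $W$ is $M$. So the result is a uniform pairing.

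The variable $D_x$ is binomial with mean at most $(1-\eta)d$. Exposing the partners of the half-edges of $x$ one at a time shows that $d-b_x$ is stochastically dominated by $2\,\Bin(d,2w/n)$, whose mean is at most $4d/L^4$. By the Chernoff bound, $\E\max\{0,D_x-b_x\}\le e^{-\sqrt d}$. So the expected number of lost half-edges is at most $ne^{-\sqrt d}$. The expected number of pairs of half-edges at a common vertex with the same nonblank mark is at most $d^2$.

Let $C$ attain the minimum $g$, chosen as a function of the marks only. The vertices outside $W$ contribute at most $k\,\E g+ne^{-\sqrt d}+d^2$ to the expectation of the sum defining $f$. For $v\in W$, the set $N(v)\cap C$ is determined by $C$ and $M$, which are independent. As $n\to\infty$, the probability that it has fewer than $k$ elements is $\Pr(\Bin(d,t/n)<k)+o(1)=O(L^2/d)$. So $W$ contributes $O(wL^2/d)=O(n/(dL^2))$. With Step~1, this gives $\E f\le t+O(n/(dL))$.
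\end{proof}

A dominating set is weakly $1$-dominating, and a totally $1$-dominating set is dominating. For codes we use Lemma~\ref{lem:codes}.

\begin{corollary}\label{cor:random}
Let $\ell\ge2$, let $d$ be sufficiently large and let $G\in\G(n,d)$. W.h.p.
\begin{align*}
\gamma(G)&=\big(\log d-2\log\log d+o_d(1)\big)\tfrac nd,\\
\M(G)&=\big(\log d-\log\log d+o_d(1)\big)\tfrac nd,\\
\M_{\le\ell}(G)&=\big(\log d+(\ell-3)\log\log d-\log(\ell-1)!+o_d(1)\big)\tfrac nd,
\end{align*}
where each $o_d(1)$ is $O(\log\log d/\log d)$.
\end{corollary}

The graph $\G(n,d)$ has girth at least~5 with probability bounded away from~$0$~\cite{W99}. So the supremum of $\delta\M(G)/n$ over graphs of girth at least~5 and minimum degree $\delta$ lies between $\log\delta-\log\log\delta-o_\delta(1)$ and $\log\delta+O(1)$.

\begin{question}\label{q}
Does every graph of girth at least~$5$ and minimum degree $\delta$ have an identifying code of size at most $(\log\delta-\log\log\delta+O(1))\frac n\delta$?
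\end{question}

The next section shows that no local algorithm can give a positive answer.

\section{Lower bounds for local algorithms}\label{sec:local}

\begin{theorem}\label{thm:local}
For every $k\ge1$ there is a constant $c$ such that, for all sufficiently large $d$, w.h.p. $G\in\G(n,d)$ has the following property. For every local algorithm with at most $\frac{\log n}{10\log d}$ rounds, the probability that its output on $G$ is a weakly $k$-dominating set of size at most
\[
\big(\log d+(k-2)\log\log d-c\big)\frac nd
\]
is at most $n^{-1/2}$.
\end{theorem}

Put $U=n/d$, $\lambda=L+(k-2)\log L-c$ and $A=4(k+2)$. Let $h=\lceil\log_2L\rceil$ and $K=2^h$, so that $L\le K\le2L$. Index the leaves of a complete binary tree of height $h$ from left to right by $1,\dots,K$. For distinct leaves $\alpha,\beta$, let $h_{\alpha\beta}\in\{1,\dots,h\}$ be the height of their lowest common ancestor.

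\begin{definition}
A \emph{branching family} is a sequence $C_1,\dots,C_K$ of vertex sets such that
\begin{enumerate}
\item[(i)] $|C_\alpha|\le(\lambda+1)U$ for all $\alpha$;
\item[(ii)] $(Ah_{\alpha\beta}-1)U\le|C_\alpha\setminus C_\beta|\le(Ah_{\alpha\beta}+1)U$ for all $\alpha\ne\beta$;
\item[(iii)] $\df_k(C_\alpha)\le(\lambda+1)U$ for all $\alpha$.
\end{enumerate}
\end{definition}

Consecutive members of such a family are close on average, so there are few candidates for it. Still, the members are far enough apart that each one imposes new constraints on the graph.

\begin{lemma}\label{lem:branch}
If $c$ is large in terms of $k$, and $d$ is sufficiently large, then w.h.p. $\G(n,d)$ has no branching family.
\end{lemma}

\begin{proof}
We first count the sequences satisfying (i) and~(ii). For $e\le x\le d$, there are at most $(ed/x)^{xU}\le e^{xUL}$ sets of at most $xU$ vertices. So there are at most $e^{2KUL}$ choices for $C_1$. The set $C_{\alpha+1}$ is determined by $C_\alpha$ and their two differences. Exactly $K2^{-j}$ consecutive pairs have $h_{\alpha,\alpha+1}=j$. The number of sequences is therefore at most
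\begin{equation}\label{eq:count}
\exp\Big(2KUL+\sum_{j=1}^hK2^{-j}\cdot2(A+1)jUL\Big)\le\exp\big((4A+6)KUL\big).
\end{equation}

Fix one such sequence. Its union $S$ has size at most $4L^2U$. Take $d$ samples as in Lemma~\ref{lem:compare}, and let $F_\alpha$ be the event that fewer than $k$ of them lie in $C_\alpha$. A sample lies in $C_\alpha$ with probability at most $(\lambda+2)/d$. So~\eqref{eq:bin} gives
\[
\Pr(F_\alpha)\ge\frac{e^{c-3}}{(k-1)!}\cdot\frac Ld .
\]

Let $h_{\alpha\beta}=j$. Condition on $F_\alpha$ and on which samples lie in $C_\alpha$. At least $d-k$ samples lie outside $C_\alpha$. Each of them independently lies in $C_\beta\setminus C_\alpha$ with probability at least $(Aj-1)/d$. The number $X$ that do so is binomial with mean at least $Aj/2$. Hence
\[
\Pr(F_\beta\mid F_\alpha)\le e^k\,\E e^{-X}\le e^{k-Aj/4}\le e^{-2j}.
\]
For each $\alpha$ there are $2^{j-1}$ leaves $\beta$ with $h_{\alpha\beta}=j$, and $\sum_{j\ge1}2^{j-1}e^{-2j}<\frac12$. By inclusion--exclusion,
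\[
\pi=\Pr\Big(\bigcup_\alpha F_\alpha\Big)\ge\frac12\sum_\alpha\Pr(F_\alpha).
\]
We can therefore choose $c$, depending only on $k$, so that $\mu=(n-|S|)\pi\ge8(4A+7)KUL$.

If~(iii) holds, the variable $Y$ of Lemma~\ref{lem:compare} is at most $K(\lambda+1)U\le\mu/2$. This has probability at most
\[
(dn+1)^{2^K}e^{-\mu/8}\le(dn+1)^{2^K}\exp\big(-(4A+7)KUL\big).
\]
Multiplying by~\eqref{eq:count} gives a quantity that tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $r=\lfloor\frac{\log n}{10\log d}\rfloor$. Exposing the ball of radius $r$ around a vertex shows that it fails to be a tree with probability $O(d^{2r+2}/n)$. Since $d^{2r}\le n^{1/5}$, w.h.p. this happens for at most $\sqrt n$ vertices. Fix a graph $G$ with this property and with no branching family, where $n$ is large. Suppose that some $r$-round algorithm succeeds on $G$ with probability greater than $n^{-1/2}$. We construct a branching family.

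Consider any sum of $n$ indicators, one for each vertex, in which the indicator of $v$ depends only on independent random data attached to the vertices within distance $r+1$ of $v$. Its variance is at most $2nd^{2r+2}\le2d^2n^{6/5}$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\text{it differs from its mean by more than $n^{0.9}$ with probability at most $2d^2n^{-0.6}$.}
\end{equation}
This applies to $|C|$ and $\df_k(C)$, where $C$ is the output. So both have mean at most $\lambda U+o(n)$.

All vertices whose ball is a tree join $C$ with the same probability $m$, and thus $m\le\lambda/d+o(1)$. If $m<\lambda/d$, let every vertex also join independently with a suitable extra probability. The algorithm stays local, and $\df_k(C)$ does not increase. So we may assume that $m=\lambda/d+o(1)$.

For $0\le s\le1$, resample each label independently with probability $s$. Let $C'$ be the new output, and put $\varphi(s)=\E|C\setminus C'|$. The function $\varphi$ is a polynomial in $s$. Moreover,
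\[
\varphi(0)=0\qquad\text{and}\qquad\varphi(1)=m(1-m)n+o(n)>AhU,
\]
since $h=O(\log L)$. For $1\le j\le h$, let $s_j$ be the least $s$ with $\varphi(s)=AjU$. Then $s_1<\dots<s_h$.

We now define one labelling of $G$ for each leaf. Independently for each vertex $v$, take $u_v$ uniform in $[0,1]$. Let $j(v)$ be the least $j$ with $u_v\le s_j$, and put $j(v)=h+1$ if there is none. Give $v$ one independent uniform label for each node of the tree at height $j(v)-1$, and use this label at all leaves below that node.

For two leaves with $h_{\alpha\beta}=j$, the two labels of $v$ are independent if $u_v\le s_j$, and equal otherwise. So the corresponding outputs satisfy $\E|C_\alpha\setminus C_\beta|=\varphi(s_j)=AjU$. Each $C_\alpha$ has the law of $C$. Apply~\eqref{eq:cheb} to the $O(K^2)$ quantities in (i)--(iii). With probability tending to~$1$, they are all within $o(n)$ of their means. Then $C_1,\dots,C_K$ is a branching family, a contradiction.
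\end{proof}

For large $d$, w.h.p. $\G(n,d)$ is a $(d,\frac12)$-graph, so Theorem~\ref{thm:upper} applies to it. The size of the output is concentrated by~\eqref{eq:cheb}, and the vertices of $N[B]$ in Lemma~\ref{lem:codes} can be added locally. The two bounds therefore match.

\begin{corollary}\label{cor:local}
Let $k=1$ for dominating sets, $k=2$ for identifying codes, and $k=\ell$ for $(1,\le\ell)$-identifying codes with $\ell\ge2$. For sufficiently large $d$, the smallest such set that a local algorithm with at most $\frac{\log n}{10\log d}$ rounds finds w.h.p. in $\G(n,d)$ has size
\[
\big(\log d+(k-2)\log\log d+O(1)\big)\frac nd ,
\]
and $O(\log\log d)$ rounds suffice to reach this size. In each case it exceeds the optimum by $(\log\log d+O(1))\frac nd$.
\end{corollary}

\begin{thebibliography}{99}
\small

\bibitem{A90} N.~Alon. Transversal numbers of uniform hypergraphs. \emph{Graphs Combin.} 6 (1990), 1--4.

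\bibitem{ABKV} N.~Alon, B.~Bollob\'as, J.~H.~Kim and V.~H.~Vu. Economical covers with geometric applications. \emph{Proc. London Math. Soc.} 86 (2003), 273--301.

\bibitem{AS} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}, 4th edition. Wiley, 2016.

\bibitem{BFH} C.~Balbuena, F.~Foucaud and A.~Hansberg. Locating-dominating sets and identifying codes in graphs of girth at least 5. \emph{Electron. J. Combin.} 22(2) (2015), P2.15.

\bibitem{CFHL} D.~Chakraborty, F.~Foucaud, M.~A.~Henning and T.~Lehtil\"a. Identifying codes in triangle-free graphs of bounded maximum degree. arXiv:2403.17877.

\bibitem{FKKR} F.~Foucaud, R.~Klasing, A.~Kosowski and A.~Raspaud. On the size of identifying codes in triangle-free graphs. \emph{Discrete Appl. Math.} 160 (2012), 1532--1546.

\bibitem{FP} F.~Foucaud and G.~Perarnau. Bounds for identifying codes in terms of degree parameters. \emph{Electron. J. Combin.} 19(1) (2012), P32.

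\bibitem{F90} A.~M.~Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81 (1990), 171--175.

\bibitem{FMMRS} A.~Frieze, R.~Martin, J.~Moncel, M.~Ruszink\'o and C.~Smyth. Codes identifying sets of vertices in random networks. \emph{Discrete Math.} 307 (2007), 1094--1107.

\bibitem{GS} D.~Gamarnik and M.~Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.} 45 (2017), 2353--2376.

\bibitem{GLS} R.~Glebov, A.~Liebenau and T.~Szab\'o. On the concentration of the domination number of the random graph. \emph{SIAM J. Discrete Math.} 29 (2015), 1186--1206.

\bibitem{H63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HM} C.~Hoppen and G.~Mansan. Asymptotic bounds on total domination in regular graphs. arXiv:1812.03560.

\bibitem{HS} B.~Huang and M.~Sellke. Tight Lipschitz hardness for optimizing mean field spin glasses. \emph{Comm. Pure Appl. Math.} 78 (2025), 60--119.

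\bibitem{KCL98} M.~G.~Karpovsky, K.~Chakrabarty and L.~B.~Levitin. On a new class of codes for identifying vertices in graphs. \emph{IEEE Trans. Inform. Theory} 44 (1998), 599--611.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{RV} M.~Rahman and B.~Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.} 45 (2017), 1543--1577.

\bibitem{W99} N.~C.~Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 239--298.

\end{thebibliography}

\end{document}
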